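\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\ad}{\mathbb A}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\bin}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}

\begin{document}

\title[The last six candidates for diagonal odd-regular forms]{The last six candidates for diagonal odd-regular ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Kim showed that every diagonal odd-regular ternary quadratic form belongs to a list of 147 forms, six of which were left undecided. We prove unconditionally that two of the six are odd-regular. We prove that the other four are odd-regular under the Generalized Riemann Hypothesis, so that under this hypothesis there are exactly 147 such forms.
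\end{abstract}

\maketitle

\section{Introduction}

A positive definite primitive integral quadratic form is \textit{regular} if no integer represented by its genus is missed by the form itself. It is \textit{odd-regular} if this holds for odd integers.

There are 102 diagonal regular ternary forms (Jones and Pall \cite{JP}). Without the restriction to diagonal forms there are at most 913 (Jagy, Kaplansky and Schiemann \cite{JKS}). Of the 22 forms left open in \cite{JKS}, eight were settled by Oh \cite{O}, and fourteen by Lemke Oliver \cite{L} under the Generalized Riemann Hypothesis (GRH).

Kim \cite{K} proved that the number of diagonal odd-regular ternary forms is between 141 and 147. The undecided forms are
\begin{gather}
x^2+9y^2+108z^2,\qquad 3x^2+8y^2+216z^2,\label{two}\\
\begin{gathered}
x^2+3y^2+54z^2,\qquad x^2+16y^2+72z^2,\\
x^2+24y^2+144z^2,\qquad x^2+5y^2+100z^2.
\end{gathered}\label{four}
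\end{gather}
Kim also checked by computer that none of them misses a locally represented odd integer less than $10^8$ \cite[Remark 5.9]{K}. For the first form in \eqref{four}, odd-regularity amounts to a conjecture of Z.-W. Sun that it represents every positive integer congruent to 1 modulo 6 (see \cite{WS}).

In this article, we prove that the two forms in \eqref{two} are odd-regular. We also prove that the four forms in \eqref{four} are odd-regular under GRH, and hence that \textit{under GRH there are exactly 147 diagonal odd-regular ternary forms} (Theorem \ref{thmmain}). Kim's list and the verification below $10^8$ are quoted from \cite{K}. No further search is needed.

By GRH we mean the Riemann hypothesis for the $L$-functions of odd quadratic characters and of the quadratic twists of four elliptic curves, of conductors 36, 54, 72 and 100. We have not been able to remove this assumption for the forms in \eqref{four}. Proofs of the Riemann hypothesis for Dirichlet $L$-functions have very recently been announced (see \cite{RH1,RH2}). We do not use them, and the assumption on the elliptic curves would remain in any case.

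The conditional part follows the strategy of Ono and Soundararajan \cite{OS}, also used in \cite{L,R}: a missed integer forces a central $L$-value to be larger than GRH permits. Chandee \cite{Ch} simplified and sharpened the analytic step. Since our bound has to fall below $10^8$, we use the extremal approximations to the Poisson kernel of Carneiro, Chirre and Milinovich \cite{CCM}, in the manner of Chandee and Soundararajan \cite{CS}.

We use the language of lattices as in \cite{OM}, and write $\df{a,b,c}$ for the lattice with form $ax^2+by^2+cz^2$. For a lattice $M$, we denote by $dM$ its discriminant, by $o(M)$ the order of its isometry group, by $r(k,M)$ the number of its vectors of norm $k$, and by $\lambda_p(M)$ its Watson transformation \cite[Section 2]{K}. For a fundamental discriminant $D$, we put $\chi_D=\left(\frac D\cdot\right)$, and $E_D$ is the twist of an elliptic curve $E$ by $\chi_D$. The coefficients of $L(E,s)$ are $a_k(E)$, and its central point is $s=1$.

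\section{Two odd-regular forms}

\begin{table}[ht]
\caption{The six candidates}\label{tablesix}
\begin{tabular}{|c|c|c|c|}
\hline
$L$&$\ell$&$\lambda_\ell(L)$&$n$\\
\hline
$\df{1,9,108}$&3&$\df{1,1,12}$&$1\Mod{12}$\\
$\df{3,8,216}$&3&$\df{1,24,72}$&$11\Mod{24}$\\
$\df{1,3,54}$&3&$\df{1,3,18}$&$1\Mod 6$\\
$\df{1,16,72}$&3&$\df{1,8,16}$&$1,17\Mod{24}$\\
$\df{1,24,144}$&3&$\df{3,8,48}$&$1\Mod{24}$\\
$\df{1,5,100}$&5&$\df{1,5,20}$&$1,9\Mod{20}$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lemred}
A lattice $L$ in Table \ref{tablesix} is odd-regular if and only if it represents every squarefree positive integer in the residue classes given in the last column.
\end{lem}

\begin{proof}
These classes consist precisely of the integers prime to $2\ell$ that are represented by every $L_p$. If an integer lies in one of them, then so does its squarefree part. It remains to consider odd multiples $n$ of $\ell$ represented by $\gen(L)$.

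The unimodular component of $L_\ell$ is anisotropic. So the vectors of $L$ with norm divisible by $\ell$ form a sublattice, and this sublattice represents $n$ locally. It is $\lambda_\ell(L)$ scaled by $\ell$ or $\ell^2$. The first five lattices $\lambda_\ell(L)$ are regular \cite{JP}, and the last is odd-regular \cite[Theorem 5.8]{K}. Hence $L$ represents $n$.
\end{proof}

\begin{prop}\label{prop108}
The lattice $\df{1,9,108}$ is odd-regular.
\end{prop}

\begin{proof}
Let $n\equiv1\Mod{12}$ be positive. We may assume that $n$ is not a square. The spinor regular lattice $\df{4,9,12}$ represents every nonsquare integer that it represents locally \cite[Proposition 5.1, form B7]{E}. Thus
$$
n=4x^2+9y^2+12z^2
$$
for some integers $x,y,z$, where necessarily $y$ is odd and $3\nmid x$.

If $3\mid z$, put $(u,w)=(2x,2z/3)$. Otherwise choose the sign of $z$ so that $3\mid x+z$, and put $(u,w)=(x-3z,(x+z)/3)$. In both cases
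$$
n=u^2+9y^2+27w^2.
$$
If $w$ is even, we are done. If $w$ is odd, choose its sign so that $4\mid y+w$. Then
$$
n=u^2+9\left(\frac{y-3w}2\right)^2+108\left(\frac{y+w}4\right)^2.
$$
Now apply Lemma \ref{lemred}.
\end{proof}

The next proof uses a rational isometry that preserves the set of representations of a hypothetical exception. This idea is taken from Oh \cite{O}. We apply it to sums of three squares.

\begin{prop}\label{prop216}
The lattice $\df{3,8,216}$ is odd-regular.
\end{prop}

\begin{proof}
Suppose that a positive integer $n\equiv11\Mod{24}$ is not represented. If $n=A^2+B^2+C^2$, then $A,B,C$ are odd and exactly one of them is divisible by 3. Moreover,
$$
n=3\left(\frac{A+B+C}3\right)^2+8\left(\frac{A-B}4\right)^2+216\left(\frac{A+B-2C}{36}\right)^2.
$$
Hence no such triple satisfies
\begin{equation}\label{eqgood}
A\equiv B\Mod4\quad\text{and}\quad A+B\equiv2C\Mod9.
\end{equation}
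By the three square theorem, the set
$$
\mathcal S=\{(a,b,c)\in\z^3: a^2+b^2+c^2=n,\ a\equiv b\equiv c\equiv1\Mod4,\ 3\mid c\}
$$
is not empty. Let $(a,b,c)\in\mathcal S$.

First, we claim that $a\equiv b\Mod3$. Otherwise $a,b,c$ are distinct modulo 3, so $(a+b+c)/3$ is an integer congruent modulo 3 to one of them. Taking that one as $C$ and the others as $A,B$ gives \eqref{eqgood}. This proves the claim.

Next, $x=(a-b+c)/3$ is an odd integer. Put
$$
(a',b',c')=(2x-a,\ -2x-b,\ 2x-c).
$$
Then $a'^2+b'^2+c'^2=n$ and $a'\equiv b'\equiv c'\equiv1\Mod4$. If $x\equiv-b\Mod3$, then $(A,B,C)=(a,c,-b)$ satisfies \eqref{eqgood}. If $x\equiv b\Mod3$, then $(a',c',b')\equiv(a,-a,0)\Mod3$ is an element of $\mathcal S$ that contradicts the claim. Therefore $3\mid x$, and $(a',b',c')\in\mathcal S$.

Finally, choose $(a,b,c)\in\mathcal S$ with $j=\min(\ord_3(a-b),\ord_3c)$ as small as possible. Note that $j$ is finite, since $c$ is odd. The two integers $4c\pm(a-b)$ are not both divisible by $3^{j+1}$. After interchanging $a$ and $b$ if necessary, we have $\ord_3(a-b+4c)=j$. Then $a'-b'=(a-b+4c)/3$ has order $j-1$, contrary to the choice of $j$. Lemma \ref{lemred} finishes the proof.
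\end{proof}

\section{Exceptional integers and central values}

From now on, $L$ is one of the four lattices in \eqref{four}, and $\ell$ is as in Table \ref{tablesix}. We call a positive integer $n$ \textit{exceptional} if it is squarefree, lies in a residue class listed for $L$, and is not represented by $L$. Nothing in this section depends on GRH.

We distinguish the five cases of Table \ref{tablecases}. In each of them we use an auxiliary lattice $N$, which is the first lattice in the fourth column. It is a sublattice of
$$
\df{1,3,6},\quad\df{1,1,2},\quad\df{1,1,2},\quad\df{1,1,6},\quad\df{1,1,5},
$$
respectively. These lattices have class number one, so all classes in $\gen(N)$ are found by listing their sublattices of index $3,3,9,6,20$, respectively. The result is the fourth column. The last column defines a function $\phi$ on the classes, and $\sum_M\phi(M)/o(M)=0$.

\begin{table}[ht]
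\caption{The five cases}\label{tablecases}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|c|}
\hline
Case&$L$&$n$&classes in $\gen(N)$&$\phi$\\
\hline
1&$\df{1,3,54}$&$1\ (6)$&$\df{1,3,54}$, $\bigl(\df3\perp\bin739\bigr)^*$&$2,-1$\\
2&$\df{1,16,72}$&$1\ (24)$&$\df{1,1,18}$, $\bigl(\df2\perp\bin215\bigr)^*$&$2,-1$\\
3&$\df{1,16,72}$&$17\ (24)$&$\df{2,9,9}^*$, $\df{18}\perp\bin215$&$2,-1$\\
4&$\df{1,24,144}$&$1\ (24)$&$\df{1,6,36}$, $\df{4,6,9}^*$&$1,-1$\\
5&$\df{1,5,100}$&$1,9\ (20)$&$\df{1,20,100}$, $\df{4,20,25}^*$, $\df{4,5,100}$&$1,-1,0$\\
\hline
\end{tabular}
\end{table}

We denote by $N^*$ the class marked with an asterisk.

\begin{lem}\label{lemstar}
No class in $\gen(N)$ other than $N^*$ represents an exceptional integer.
\end{lem}

\begin{proof}
In Cases 1 and 5, the other classes are sublattices of $L$. In Cases 2 and 3, they are sublattices of $\df{1,1,18}$. If $x^2+y^2+18z^2\equiv1\Mod8$, say with $x$ odd, then $4\mid y$ and $2\mid z$, so this integer is represented by $L$. In Case 4, $x^2+6y^2+36z^2\equiv1\Mod8$ forces $y$ and $z$ to be even.
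\end{proof}

We attach to the five cases the following elliptic curves $E$:
$$
\begin{array}{lll}
\text{Case 1:}&y^2+3xy+2y=x^3,&\text{conductor }54;\\
\text{Cases 2, 3:}&y^2=x^3+1,&\text{conductor }36;\\
\text{Case 4:}&y^2=x^3+6x-7,&\text{conductor }72;\\
\text{Case 5:}&y^2=x^3+5x^2-25x,&\text{conductor }100.
\end{array}
$$

\begin{lem}\label{lemhecke}
For every prime $p\nmid2\ell$, the function $\phi$ is an eigenfunction of the $p$-neighbor operator with eigenvalue $a_p(E)$. Up to scalars, it is the only function on the classes in $\gen(N)$ with these eigenvalues.
\end{lem}

\begin{proof}
The neighbor operators are self-adjoint for the weights $1/o(M)$. In Cases 1--4, $\phi$ spans the orthogonal complement of the constants. In Case 5, $\lambda_5$ identifies the first two classes but not the third, and it commutes with taking neighbors. So $\phi$ spans the orthogonal complement of the invariant subspace of functions that factor through $\lambda_5$. Thus $\phi$ is always an eigenfunction, say with eigenvalue $\mu_p$.

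Replacing $M_3$ by three times its dual is a bijection from the genus in Case 2 to the genus in Case 3, and it respects neighbors and $\phi$. So we may leave out Case 3.

Put $b(k)=\sum_M\phi(M)r(k,M)/o(M)$. Then $b(1)\ne0$, and $\sum b(k)e^{2\pi ikz}$ is a cusp form of weight $3/2$ and level $216,72,144,400$ in Cases $1,2,4,5$. By Eichler's commutation relation (see \cite{SP}), it is an eigenform of $T(p^2)$ with eigenvalue $\mu_p$. Hence
$$
\mu_p=\frac{b(p^2)}{b(1)}+\left(\frac{-dN}p\right).
$$
Counting vectors gives
$$
\mu_5=\tfrac{2-6}2-1=-3,\qquad\mu_5=\tfrac{12-8}4-1=0,\qquad\mu_5=\tfrac{6-4}2+1=2
$$
in Cases 1, 2 and 4. In Case 5 it gives $\mu_3=\frac{2-0}2+1=2$ and $\mu_7=\frac{2-8}2+1=-2$. The constants have eigenvalue $p+1$, and the remaining eigenfunction $(1,1,-2)$ in Case 5 has eigenvalue $\frac{2-8}2+1=-2$ at $p=3$. This proves the uniqueness.

The computed eigenvalues do not have absolute value $p+1$, so the cusp form is orthogonal to the unary theta series. Its Shimura lift is therefore a nonzero cusp form of weight 2, trivial character and level $108,36,72,200$, respectively \cite{Ci}. By \cite{Cr}, the only newform of level dividing this number with the computed eigenvalues is the one attached to $E$.
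\end{proof}

Let $V=\q N$ and $G=SO(V)$, so that $G\simeq B^\times/\q^\times$ for a definite quaternion algebra $B$. We regard $\phi$ as the automorphic form $g\mapsto\phi(gN)$ on $G(\q)\backslash G(\ad)$. By Lemma \ref{lemhecke} and strong multiplicity one, it is a pure tensor in the irreducible representation $\Pi$ that corresponds to $E$.

For a nonzero vector $v\in V$, the stabilizer $T$ of $v$ in $G$ is isomorphic to $K^\times/\q^\times$, where $K=\q(\sqrt{-Q(v)dN})$. Let $D$ be the discriminant of $K$. Give $T(\q)\backslash T(\ad)$ volume 1, and normalize the measure on $T(\q_p)$ so that the image of $\mathcal O_{K,p}^\times$ has volume 1. Waldspurger's formula (\cite{W}, \cite[Theorem 1.4]{YZZ}) says that for $g\in G(\ad_f)$,
\begin{equation}\label{eqwald}
\left(\int_{T(\q)\backslash T(\ad)}\phi(tgN)\,dt\right)^2=C\,\frac{L(E_D,1)}{\sqrt{|D|}\,L(1,\chi_D)^2}\prod_p\alpha_p(v,g),
\end{equation}
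where $C$ is independent of $v$ and $g$, and
$$
\alpha_p(v,g)=\frac{L_p(1,\chi_D)L_p(1,\Pi,\mathrm{Ad})}{\zeta_p(2)L_p(E,1)L_p(E_D,1)}\int_{T(\q_p)}\frac{(\Pi(g_p^{-1}tg_p)\phi,\phi)}{(\phi,\phi)}\,dt.
$$
The factor $|D|^{-1/2}$ comes from our local measures. Their product gives the quotient a volume proportional to $\sqrt{|D|}\,L(1,\chi_D)$ by the class number formula, while in \cite{YZZ} this volume is proportional to $L(1,\chi_D)$.

Let $v_0$ be the first vector of the orthogonal basis of $N$. Its norm $n_0$ is 2 in Case 3 and 1 otherwise. Table \ref{tableconst} gives the discriminant $D_0$ attached to $v_0$, and the discriminant $D$ attached to a vector whose norm is an exceptional integer $n$.

The conductors of $E_{D_0}$ and $E_D$ are $q_0$ and $qn^2$, with $q_0$ and $q$ as in the table. Indeed, twisting a curve of conductor $m$ by a quadratic character of conductor $f$ gives conductor $\operatorname{lcm}(m,f^2)$ if $\ord_pm<2\ord_pf$ for all $p\mid f$ \cite{AL}. In Cases 1--3 this applies to $E$. In Case 4, $E_D$ is the twist by $\chi_{8n}$ of a curve of conductor 24 with $a_3=-1$. In Case 5, it is the twist by $\chi_{-4n}$ of a curve of conductor 20 with $a_5=-1$. This also gives the listed values of $a_\ell(E_D)$.

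\begin{table}[ht]
\caption{Discriminants, conductors and central values}\label{tableconst}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Case&$D$&$q$&$\chi_D(\ell)$&$a_\ell(E_D)$&$D_0$&$q_0$&$L(E_{D_0},1)$&$\kappa$\\
\hline
1&$-8n$&1728&1&0&$-8$&1728&$2.57\ldots$&0.52\\
2&$-8n$&576&1&0&$-8$&576&$1.71\ldots$&0.345\\
3&$-8n$&576&$-1$&0&$-4$&144&$1.21\ldots$&2.77\\
4&$-24n$&192&0&1&$-24$&192&$1.52\ldots$&0.92\\
5&$-20n$&80&0&$-1$&$-20$&80&$1.13\ldots$&0.57\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{proplarge}
If $n$ is exceptional, then, with $D$ and $\kappa$ as in Table \ref{tableconst},
$$
L(E_D,1)>\kappa\sqrt n\,L(1,\chi_D)^2.
$$
\end{prop}

\begin{proof}
Since $N$ represents $n$ locally, there is a vector $v\in V$ with $Q(v)=n$. By Witt's theorem, any vector of norm $n$ in $N_p$ is carried to $v$ by some $g_p\in G(\q_p)$. We choose $g=(g_p)$ in this way, with $g_p=1$ for almost all $p$, so that
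\begin{equation}\label{eqlocal}
\alpha_p(v,g)=\alpha_p(v_0,1)\quad\text{for every }p.
\end{equation}

First, let $p\nmid2\ell$, and make any choice. As $\ord_pn\le1$, the maximal order of $B_p$ attached to $g_pN_p$ contains $\mathcal O_{K,p}$. If $p\nmid n$, all data are unramified and $\alpha_p(v,g)=1$. Likewise $\alpha_p(v_0,1)=1$. If $p\mid n$, a uniformizer of $K_p$ moves $g_pN_p$ to a neighbor. So the local integral is $1+a/(p+1)$, where $a=a_p(E)$. Since $L_p(1,\chi_D)=L_p(E_D,1)=1$ and
$$
L_p(E,1)^{-1}=\frac{p+1-a}p,\qquad L_p(1,\Pi,\mathrm{Ad})^{-1}=\left(1-\frac1p\right)\frac{(p+1)^2-a^2}{p^2},
$$
we again get $\alpha_p(v,g)=1$.

Second, $n/n_0$ is the square of a unit of $\z_\ell$. Let $g_\ell$ carry $\sqrt{n/n_0}\,v_0$ to $v$. Then $g_\ell^{-1}T(\q_\ell)g_\ell$ is the stabilizer of $v_0$, and $D/D_0$ is a square in $\q_\ell$. So \eqref{eqlocal} holds at $\ell$.

Third, there is a splitting $N_2\simeq\df n\perp J$ in which $J$ is similar to $\df{1,m}$ with $m\equiv1$ or $2\Mod4$. In Cases 1--3, any vector of norm $n$ gives such a splitting, since $\ord_2dN=1$. In Case 4, $n$ is a square in $\z_2$ and we take $J=\df{6,36}$. In Case 5, we have $\df{1,100}\simeq\df{n,100n}$ over $\z_2$ and we take $J=\df{20,100n}$. Choose $g_2$ according to this splitting. The lattice $J$ is similar to the norm form on the ring of integers of the ramified field $K_2$, so it is preserved by all rotations of $\q_2J$. Thus $T(\q_2)$ preserves $g_2N_2$, and the local integral is the volume of $T(\q_2)$, which is 2. Also $L_2(1,\chi_D)=L_2(E_D,1)=1$. The complement of $v_0$ in $N_2$ has the same shape, so all of this also holds for $v_0$. This proves \eqref{eqlocal}.

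For $t\in T(\ad)$, the lattice $tgN$ contains $v$. By Lemma \ref{lemstar}, the left side of \eqref{eqwald} equals $\phi(N^*)^2$. If instead $t$ fixes $v_0$, then $tN\simeq N$. In Case 3 this holds because $\df{9,9}$ has class number one, and in the other cases because $N$ is the only class that represents 1. So for $(v_0,1)$ the left side of \eqref{eqwald} is $\phi(N)^2\neq0$. Dividing the two formulas, we obtain
\begin{equation}\label{eqratio}
\frac{L(E_D,1)}{L(1,\chi_D)^2}=\frac{\phi(N^*)^2}{\phi(N)^2}\sqrt{\frac D{D_0}}\;\frac{L(E_{D_0},1)}{L(1,\chi_{D_0})^2}.
\end{equation}
The right side is $\pi^{-2}\sqrt n\,L(E_{D_0},1)$ multiplied by $2,\,2,\,16\sqrt2,\,6,\,5$ in the five cases. Since \eqref{eqwald} shows that $L(E_{D_0},1)\ne0$, the root number is $+1$ and
$$
L(E_{D_0},1)=2\sum_{k\ge1}\frac{a_k(E_{D_0})}k\,e^{-2\pi k/\sqrt{q_0}}.
$$
This series converges geometrically and gives the values in Table \ref{tableconst}. The proposition follows.
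\end{proof}

\section{Bounds for $L$-values}

Throughout this section, $\Delta=\log100$. For $1<k<100$ we define
\begin{align*}
w_+(k)&=\log k\int_0^\infty\frac{\sinh(a(\Delta-\log k))}{\cosh a\Delta+1}\,da,\\
w_-(k)&=\sqrt k\,\log k\int_{1/2}^\infty\frac{\sinh(a(\Delta-\log k))}{\cosh a\Delta-1}\,da.
\end{align*}
Put $\theta=(\log k)/\Delta$. Expanding in powers of $e^{-a\Delta}$ gives
\begin{align*}
w_+(k)&=\theta\sum_{j\ge0}(-1)^j(j+1)\left(\frac1{j+\theta}-\frac1{j+2-\theta}\right),\\
w_-(k)&=\theta\sum_{j\ge0}\frac{j+1}{10^j}\left(\frac1{j+\theta}-\frac{k/100}{j+2-\theta}\right).
\end{align*}
Table \ref{tablew} lists the values at odd prime powers, with error less than $10^{-4}$.

\begin{table}[ht]
\caption{The weights $w_\pm(k)$}\label{tablew}
\begin{tabular}{|c|cc||c|cc||c|cc|}
\hline
$k$&$w_+$&$w_-$&$k$&$w_+$&$w_-$&$k$&$w_+$&$w_-$\\
\hline
3&.7283&1.0374&27&.3146&.9228&61&.1348&.5553\\
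5&.6272&1.0447&29&.3002&.9054&67&.1112&.4779\\
7&.5647&1.0439&31&.2867&.8873&71&.0961&.4245\\
9&.5190&1.0390&37&.2497&.8295&73&.0888&.3973\\
11&.4828&1.0314&41&.2274&.7882&79&.0676&.3138\\
13&.4525&1.0220&43&.2169&.7669&81&.0607&.2853\\
17&.4032&.9987&47&.1969&.7228&83&.0539&.2565\\
19&.3825&.9853&49&.1873&.7001&89&.0342&.1683\\
23&.3460&.9557&53&.1689&.6534&97&.0091&.0468\\
25&.3298&.9396&59&.1431&.5804&&&\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lemgrh}
\begin{enumerate}[(i)]
\item Let $E'$ be an elliptic curve over $\q$ of conductor $q'$ with $L(E',1)\ne0$, and write $-\frac{L'}L(E',s)=\sum c(k)\Lambda(k)k^{-s}$. If $L(E',s)$ satisfies the Riemann hypothesis, then
$$
\log L(E',1)\le(\log_{10}2)\left(\log\frac{\sqrt{q'}}{2\pi}-0.22\right)+\sum_{p^m<100}\frac{c(p^m)w_+(p^m)}{mp^m}.
$$
\item Let $D<0$ be a fundamental discriminant. If $L(s,\chi_D)$ satisfies the Riemann hypothesis, then
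$$
-2\log L(1,\chi_D)\le\left(\log_{10}\frac{10}9\right)\log\frac{|D|}\pi-2\sum_{p^m<100}\frac{\chi_D(p^m)w_-(p^m)}{mp^m}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be Euler's constant and let $\psi=\Gamma'/\Gamma$. In (i), put $\epsilon=1$, $\mathcal L(s)=L(E',s+\frac12)$ and
$$
\beta(k)=\frac{c(k)\Lambda(k)}k,\qquad A=\log\frac{\sqrt{q'}}{2\pi}-\gamma,\qquad\omega(u)=\frac1{e^u-1}.
$$
In (ii), put $\epsilon=-1$, $\mathcal L(s)=L(s,\chi_D)$ and
$$
\beta(k)=\frac{\chi_D(k)\Lambda(k)}{\sqrt k},\qquad A=\frac12\log\frac{|D|}\pi+\frac12\psi\left(\frac34\right),\qquad\omega(u)=\frac{e^{-3u/2}}{1-e^{-2u}}.
$$
Let $F$ be even, continuous, piecewise smooth and compactly supported, with Fourier transform $\widehat F\ge0$. Under the Riemann hypothesis, the sum over zeros in Weil's explicit formula \cite[\S5.5]{IK} is nonnegative, so
\begin{equation}\label{eqweil}
\sum_k\beta(k)F(\log k)\le AF(0)+\int_0^\infty(F(0)-F(u))\,\omega(u)\,du.
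\end{equation}

For $a>0$, consider
$$
F_a(u)=\frac{e^{-a|u|}+\frac\epsilon2\left(e^{-a|u-\Delta|}+e^{-a|u+\Delta|}\right)}{\cosh a\Delta+\epsilon}.
$$
Its Fourier transform is
$$
\widehat{F_a}(t)=\frac{2a(1+\epsilon\cos\Delta t)}{(a^2+t^2)(\cosh a\Delta+\epsilon)}\ge0.
$$
In particular $F_a(u)\le F_a(0)=2/(e^{a\Delta}+\epsilon)$. We have $F_a(u)=\epsilon e^{-au}$ for $u\ge\Delta$, while
$$
F_a(u)=\epsilon e^{-au}-\epsilon\,\frac{\sinh(a(\Delta-u))}{\cosh a\Delta+\epsilon}\qquad(0\le u\le\Delta).
$$
Apply \eqref{eqweil} to $F_a(u)\max(0,1-|u|/U)$, which also has nonnegative Fourier transform, and let $U\to\infty$. Under the Riemann hypothesis, $\sum\beta(k)k^{-a}$ converges to $-\frac{\mathcal L'}{\mathcal L}(\frac12+a)$ \cite[\S5.7]{IK}, and hence so do its Riesz means. We get
\begin{equation}\label{eqder}
\begin{split}
-\epsilon\,\frac{\mathcal L'}{\mathcal L}\left(\frac12+a\right)\le{}&AF_a(0)+\int_0^\infty(F_a(0)-F_a(u))\,\omega(u)\,du\\
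&+\epsilon\sum_{k<100}\beta(k)\frac{\sinh(a(\Delta-\log k))}{\cosh a\Delta+\epsilon}.
\end{split}
\end{equation}
For $0<u<\Delta$, since $e^{-au}+e^{-au}\sinh au\le1$, we have
\begin{equation}\label{eqslope}
-F_a'(u)=\frac{a\left(e^{-au}-\epsilon e^{-a\Delta}\sinh au\right)}{\cosh a\Delta+\epsilon}\le\frac a{\cosh a\Delta+\epsilon}.
\end{equation}

(i) Integrate \eqref{eqder} over $0<a<\infty$. The left side gives $\log L(E',1)$, and $\int_0^\infty F_a(0)\,da=(2\log2)/\Delta=\log_{10}2$. Furthermore,
$$
\int_0^\infty(F_a(0)-F_a(u))\,da\le\frac u\Delta\log_{10}2.
$$
For $u\le\Delta$ this follows from \eqref{eqslope} and $\int_0^\infty t(\cosh t+1)^{-1}dt=2\log2$. For $u\ge\Delta$ it follows from $F_a>0$. As $\int_0^\infty u\omega(u)\,du=\pi^2/6$ and $\pi^2/(6\Delta)-\gamma<-0.22$, we obtain (i).

(ii) Integrate \eqref{eqder} over $\frac12<a<\infty$. The left side gives $-\log L(1,\chi_D)$, and $\int_{1/2}^\infty F_a(0)\,da=\log_{10}\frac{10}9$. Here $F_a$ is increasing for $u\ge\Delta$. So \eqref{eqslope} shows that for all $u\ge0$,
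$$
\int_{1/2}^\infty(F_a(0)-F_a(u))\,da\le\frac{2u}{0.81}\int_{1/2}^\infty ae^{-a\Delta}\,da\le0.0385\,u.
$$
Since $\int_0^\infty u\omega(u)\,du=\sum_{j\ge0}(2j+\frac32)^{-2}<0.636$, the double integral is less than $0.0245$. It is outweighed by the term $\frac12\psi(\frac34)\log_{10}\frac{10}9<-0.0248$. Multiplying by 2 gives (ii).
\end{proof}

\section{The remaining four candidates}

\begin{prop}\label{propbound}
Under GRH, every exceptional integer is less than $7\cdot10^7$.
\end{prop}

\begin{proof}
Let $n$ be exceptional. By Proposition \ref{proplarge} we have $L(E_D,1)>0$, so Lemma \ref{lemgrh} applies with $E'=E_D$ and $q'=qn^2$. Adding its two inequalities and comparing with Proposition \ref{proplarge}, we get
\begin{equation}\label{eqfinal}
\left(\frac12-\log_{10}\frac{20}9\right)\log n<R+\sum_{p<100}s_p-\log\kappa,
\end{equation}
where
\begin{align*}
R&=(\log_{10}2)\left(\log\frac{\sqrt q}{2\pi}-0.22\right)+\left(\log_{10}\frac{10}9\right)\log\frac{|D|}{\pi n},\\
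s_p&=\sum_{m\ge1,\ p^m<100}\frac{c(p^m)w_+(p^m)-2\chi_D(p)^mw_-(p^m)}{mp^m}.
\end{align*}
Note that $R$ does not depend on $n$.

We have $s_2=0$. At $\ell$ we have $c(\ell^m)=a_\ell(E_D)^m$, so $s_\ell$ is determined by Tables \ref{tableconst} and \ref{tablew}. For $p\nmid2\ell$, write $a_p=a_p(E)$. Then $c(p^m)=\chi_D(p)^mt_m$, where
$$
t_0=2,\qquad t_1=a_p,\qquad t_{m+1}=a_pt_m-pt_{m-1}.
$$
We bound $s_p$ by its maximum over $\chi_D(p)\in\{0,1,-1\}$. For $p\ge11$ this maximum is $|a_pw_+(p)-2w_-(p)|/p$. The resulting bounds for $p<50$, rounded up, are given in Table \ref{tables}. For the other primes, Hasse's bound and Table \ref{tablew} give
$$
\sum_{50<p<100}s_p\le\sum_{50<p<100}\frac{\lfloor2\sqrt p\rfloor\,w_+(p)+2w_-(p)}p<0.337.
$$

\begin{table}[ht]
\caption{$a_p(E)$ and upper bounds for $s_p$, where $p\nmid2\ell$}\label{tables}
\begin{tabular}{|c|rr|rr|rr|rr|}
\hline
&\multicolumn{2}{c|}{Case 1}&\multicolumn{2}{c|}{Cases 2, 3}&\multicolumn{2}{c|}{Case 4}&\multicolumn{2}{c|}{Case 5}\\
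$p$&$a_p$&$s_p$&$a_p$&$s_p$&$a_p$&$s_p$&$a_p$&$s_p$\\
\hline
3&&&&&&&2&.091\\
5&$-3$&.751&0&.315&2&.090&&\\
7&$-1$&.340&$-4$&.611&0&.258&$-2$&.427\\
11&3&.056&0&.188&$-4$&.364&0&.188\\
13&$-4$&.297&2&.088&$-2$&.227&$-2$&.227\\
17&0&.118&0&.118&$-2$&.165&6&.025\\
19&2&.064&8&.058&$-4$&.185&$-4$&.185\\
23&6&.008&0&.084&8&.038&$-6$&.174\\
29&$-6$&.125&0&.063&$-6$&.125&6&.001\\
31&5&.012&$-4$&.095&8&.017&$-4$&.095\\
37&2&.032&$-10$&.113&6&.005&$-2$&.059\\
41&6&.006&0&.039&6&.006&6&.006\\
43&$-10$&.087&8&.005&4&.016&10&.015\\
47&$-6$&.056&0&.031&0&.031&6&.006\\
\hline
sum&&1.952&&1.808&&1.527&&1.499\\
\hline
\end{tabular}
\end{table}

The terms on the right side of \eqref{eqfinal} are therefore bounded above as follows.
$$
\begin{array}{|l|r|r|r|r|r|}
\hline
\text{Case}&1&2&3&4&5\\
\hline
R&0.546&0.380&0.380&0.265&0.125\\
s_\ell&-0.831&-0.831&0.598&0.276&-0.118\\
\text{other }p<50&1.952&1.808&1.808&1.527&1.499\\
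50<p<100&0.337&0.337&0.337&0.337&0.337\\
-\log\kappa&0.654&1.065&-1.018&0.084&0.563\\
\hline
\text{total}&2.658&2.759&2.105&2.489&2.406\\
\hline
\end{array}
$$
Since $\frac12-\log_{10}\frac{20}9>0.1532$, we have $\log n<2.76/0.1532<18.02$ in every case. Hence $n<7\cdot10^7$.
\end{proof}

\begin{thm}\label{thmmain}
The number of diagonal odd-regular ternary quadratic forms is at least 143 and at most 147. Under GRH, the lattices
$$
\df{1,3,54},\quad\df{1,16,72},\quad\df{1,24,144},\quad\df{1,5,100}
$$
are odd-regular, and the number is exactly 147.
\end{thm}

\begin{proof}
By \cite[Theorems 4.10, 5.3 and 5.8]{K}, there are exactly 141 diagonal odd-regular ternary forms outside Table \ref{tablesix}. Propositions \ref{prop108} and \ref{prop216} add two more, which proves the first assertion.

If one of the other four lattices is not odd-regular, then it has an exceptional integer $n$ by Lemma \ref{lemred}. This integer is odd and locally represented, so $n>10^8$ by \cite[Remark 5.9]{K}. Under GRH, this contradicts Proposition \ref{propbound}.
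\end{proof}

\begin{rmk}
Writing $24m+11=3(2x+1)^2+8(3y+1)^2+216z^2$ by Proposition \ref{prop216}, we see unconditionally that every nonnegative integer $m$ has the form
$$
\frac{x(x+1)}2+y(3y+2)+9z^2\qquad(x,y,z\in\z).
$$
Theorem \ref{thmmain} also shows that GRH implies Sun's conjecture on $x^2+3y^2+54z^2$.
\end{rmk}

\end{document}
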